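# A transfer matrix proof of Zuber's conjectures on fully packed loops with nested arches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the number of fully packed loop configurations whose matching consists of two fixed matchings separated by $m$ nested arches is a polynomial in $m$ for all $m\ge0$, with the degree, leading coefficient and denominator conjectured by Zuber. The only earlier result on fully packed loops that we use is Wieland's rotational invariance.

## 1. Introduction

This paper is about counting fully packed loop configurations with a prescribed matching. These numbers refine the enumeration of alternating sign matrices. As conjectured by Razumov and Stroganov [10] and proved by Cantini and Sportiello [4], they are also the ground state components of the dense $O(1)$ loop model.

Let $Q_n$ be the square grid with $n\times n$ vertices and $4n$ external links. A *fully packed loop (FPL) configuration* is a set of edges which meets every vertex exactly twice and contains every second external link. It consists of closed loops and $n$ open paths, and the open paths define a non-crossing matching of $2n$ points on a circle.

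Let $X$ and $Y$ be non-crossing matchings with $d$ and $e$ arches. Going counterclockwise around a circle, put down the points of $X$, then $m$ points, then the points of $Y$, and then $m$ more points. Join the two groups of $m$ points by nested arches, and call the result $X\cup m\cup Y$. We write $A_{X,Y}(m)$ for the number of FPL configurations on $Q_{d+m+e}$ with this matching, the empty grid having one configuration.

A matching $X$ has a Ferrers diagram $\lambda(X)$, recalled in Section 2.3. We denote by $|\lambda|$ the number of cells of $\lambda$, and by $\dim\lambda$ the number of standard Young tableaux of shape $\lambda$. The following statement is Conjecture 7 of Zuber [12]. Its case $Y=\emptyset$ is his Conjecture 6.

**Theorem 1.1.** *For any non-crossing matchings $X$ and $Y$ there is a polynomial $P_{X,Y}$ with integer coefficients, of degree $|\lambda(X)|+|\lambda(Y)|$ and with leading coefficient $\dim\lambda(X)\cdot\dim\lambda(Y)$, such that*
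$$A_{X,Y}(m)=\frac{P_{X,Y}(m)}{|\lambda(X)|!\,|\lambda(Y)|!}\qquad\text{for all } m\ge0 .$$

Caselli, Krattenthaler, Lass and Nadeau [5] proved this for $Y=\emptyset$, and in general for $m\ge 3d-e$, where $d\ge e$. They used de Gier's lemma on fixed edges [7], rhombus tilings, determinants, and a long case analysis of configurations in a triangle. The case analysis was later much shortened by Nadeau [9] and by Fischer and Nadeau [6]. Aigner [1] settled the remaining values of $m$ by means of the Cantini–Sportiello theorem and the theory of wheel polynomials, relying on [5] for the exact degree and the leading coefficient. The proof below uses none of these results. Its external inputs are Wieland's theorem and the fact that a simple closed polygon has turning number $\pm1$.

Here is the plan of the proof and of the paper. Section 2 fixes notation. In Section 3 we stand the square on a corner, direct the paths, and cut the configuration into horizontal layers. A cut is described by two Ferrers diagrams. Counting edges shows that, in each layer added when $m$ increases, the first diagram can only shrink and the second can only grow, and that there is exactly one way to keep both unchanged. The transfer matrix is therefore unitriangular, so the entries of its powers are polynomials.

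We apply this to two placements of the matching. In Section 4 the two diagrams are kept apart and evolve independently, which gives the theorem for large $m$. In Section 5 we put $X$ and $Y$ around opposite corners and obtain polynomiality for all $m\ge0$. This second placement is considered at the end of [5, Section 6] and abandoned for lack of fixed edges. Section 6 proves an auxiliary lemma used in Section 4.

Several ideas are borrowed. Splitting a configuration into bounded parts and a growing part is the strategy of [5], and our Lemma 4.2 is the counterpart of [5, Lemma 4.1]. Directed paths were brought into this problem in [9], where the growing regions are also read as chains of strips. The splitting of a directed configuration into two perfect matchings, and the recovery of undirected counts by a triangular inversion, appear for triangles in [6]. Complex turning weights go back to Baxter, Kelland and Wu [2]. For the encoding of a single perfect matching of an oblique strip by Ferrers diagrams, see [3].

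## 2. Preliminaries

### 2.1. Rotational invariance

**Theorem 2.1** (Wieland [11]). *The number of FPL configurations on $Q_n$ with a given matching does not change when the matching is rotated around $Q_n$ by any number of external links.*

### 2.2. Words and Ferrers diagrams

A *word* is a sequence $\alpha\in\{0,1\}^{\mathbb Z}$ with $\alpha_i=0$ for $i\ll0$ and $\alpha_i=1$ for $i\gg0$. Put
$$H_i(\alpha)=\sum_{j<i}\alpha_j .$$
The *centre* of $\alpha$ is the integer $z$ such that $H_i(\alpha)=i-z$ for $i\gg0$.

If $0$ is read as an up-step and $1$ as a right-step, then $\alpha$ traces the boundary of a Ferrers diagram $\lambda(\alpha)$. Each $0$ gives a row, whose length is the number of $1$'s before it. A word is determined by its centre and its diagram. For words with the same centre,
$$\lambda(\gamma)\subseteq\lambda(\alpha)\iff H_i(\gamma)\le H_i(\alpha)\ \text{ for all } i. \tag{2.1}$$

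We write $\varepsilon^z$ for the word with centre $z$ and empty diagram, so that $\varepsilon^z_i=1$ exactly for $i\ge z$. The word $\alpha^*$ given by $\alpha_i^*=1-\alpha_{-1-i}$ has the opposite centre and the conjugate diagram $\lambda(\alpha)'$.

### 2.3. The word of a matching

Number the points of $X$ from $0$ to $2d-1$. Let $v(X)=v_0\cdots v_{2d-1}$, where $v_k=0$ if an arch opens at $k$ and $v_k=1$ otherwise. Extending by $0$'s on the left and $1$'s on the right, we also regard $v(X)$ as a word with centre $d$. Its diagram is $\lambda(X)$.

We shall label the points of $X\cup m\cup Y$ by the sequence
$$v(X)\;1^m\;\overline{v(Y)}\;0^m, \tag{2.2}$$
where the bar exchanges $0$ and $1$. A non-crossing matching *fits* a finite sequence if each of its arches joins a $0$ and a $1$.

**Lemma 2.2.**

1. *If $U\ne X$ fits $v(X)$, then $|\lambda(U)|<|\lambda(X)|$.*
2. *The matchings which fit (2.2) are exactly the matchings $U\cup m\cup W$ where $U$ fits $v(X)$ and $W$ fits $v(Y)$.*

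*Proof.* (1) We obtain $v(U)$ from $v(X)$ by exchanging the two letters on each arch of $U$ whose $1$ precedes its $0$. Every such exchange lowers the number of inversions, which is the number of cells of the diagram.

(2) Draw (2.2) as a path from height $0$, with $0$ going up and $1$ going down. An arch encloses equally many $0$'s and $1$'s, so it joins two steps lying between the same two heights. The steps above height $0$ are those of $v(X)$, and the steps below height $-m$ are those of $\overline{v(Y)}$. Each of the $m$ unit intervals in between is crossed exactly twice. This forces the stated form, and the converse is clear. ∎

### 2.4. Powers of unitriangular matrices

Let $T$ be a matrix indexed by a partially ordered set with finite intervals, such that $T_{s,s}=1$, and $T_{s,t}=0$ unless $s\ge t$. For every $N\ge0$,
$$(T^N)_{s,t}=\sum_{j\ge0}\binom Nj\big((T-I)^j\big)_{s,t}. \tag{2.3}$$
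The $j$-th term vanishes unless there is a chain $s=s_0>\dots>s_j=t$. Hence (2.3) is a polynomial in $N$.

A *vertical strip* is a skew diagram with at most one cell in each row, and a *horizontal strip* is the conjugate of one. Let $E_{\kappa/\rho}(N)$ be the number of ways to pass from $\kappa$ to $\rho$ by removing $N$ vertical strips in succession, empty strips being allowed. By (2.3), this is an integer combination of the $\binom Nj$ with $j\le|\kappa|-|\rho|$. For $\rho=\emptyset$, the coefficient of $\binom N{|\kappa|}$ counts the ways to remove the cells one at a time, so it equals $\dim\kappa$.

## 3. Fixed edges and layers

Consider the *black* points $b(i,k)=(2i+1,2k)$ and the *white* points $w(i,k)=(2i,2k+1)$ of the $(x,y)$-plane, where $i,k\in\mathbb Z$. Join $w(i,k)$ to $b(i-1,k)$ and $b(i-1,k+1)$ on its left, and to $b(i,k)$ and $b(i,k+1)$ on its right.

Let $S_n$ be the subgraph induced by the vertices with $0<y<2n$, the $b(i,0)$ with $i\ge0$, and the $b(i,n)$ with $i<0$. A *configuration* on $S_n$ is a set of edges meeting every vertex exactly twice. For $0\le k<n$, define the infinite zig-zag paths
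$$\begin{aligned}
R_k&:\quad w(k,k),\ b(k,k),\ w(k+1,k),\ b(k+1,k),\ \dots\\
L_k&:\quad b(-k-1,k+1),\ w(-k-1,k),\ b(-k-2,k+1),\ w(-k-2,k),\ \dots
\end{aligned}$$

```
y=6     o   o   o
       / \ / \ / \
y=5   o   o   o   #   o   o   o
                     / \ / \ /
y=4     o   o   #   #   o   o
       / \ / \
y=3   o   o   #   #   #   o   o
                       \ / \ /
y=2     o   o   #   #   o   o
       / \ / \ /
y=1   o   o   o   #   o   o   o
                   \ / \ / \ /
y=0                 o   o   o
```
*Figure 1. The fixed edges of $S_3$. The vertices marked # form $Q_3$.*

**Lemma 3.1.** *Every configuration on $S_n$ contains all $R_k$ and $L_k$. Configurations on $S_n$ correspond bijectively to FPL configurations on $Q_n$, each occupied external link being prolonged to infinity by a horizontal zig-zag.*

*Proof.* We use induction on $k$. For $i\ge k$, the lower neighbours of $b(i,k)$ are absent or are inner vertices of $R_{k-1}$. So $b(i,k)$ is joined to its two upper neighbours, which gives $R_k$. The same argument for $w(i,k)$ with $i<-k$ gives $L_k$.

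This fixes the edges at all vertices with $|x|>y$. The half-turn about $(0,n)$ is a symmetry of $S_n$, so the edges at the vertices with $|x|>2n-y$ are fixed too. The remaining vertices form a copy of $Q_n$ standing on a corner; see Figure 1. The fixed zig-zags run in the bands $2k\le y\le 2k+1$ on its right and $2k+1\le y\le 2k+2$ on its left. They therefore use every second external link. ∎

We now direct all paths and loops, and cut along the rows of black vertices. The pieces are described as follows. For fixed $k$, abbreviate $b_i=b(i,k)$, $w_i=w(i,k)$ and $t_i=b(i,k+1)$. A *state* is a pair of words. A *layer from $(\alpha,\beta)$ to $(\gamma,\delta)$* is a set of edges between these three rows, each edge carrying one direction, with the following degrees.

| vertex | in-degree | out-degree |
|---|---|---|
| $t_i$ | $1-\gamma_i$ | $1-\delta_i$ |
| $w_i$ | $1$ | $1$ |
| $b_i$ | $\alpha_i$ | $\beta_i$ |

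A *stack* is a finite sequence of layers, numbered from $0$ upwards, each starting in the state in which the previous one finishes. By Lemma 3.1, directed configurations on $S_n$ are exactly the stacks of $n$ layers from $o=(\varepsilon^0,\varepsilon^0)$ to $o$. The proof of that lemma also shows that layer $k$ of any stack starting at $o$ contains $R_k$ and $L_k$. In particular, there are only finitely many such stacks of a given height.

Far to the left and far to the right, a layer is a zig-zag. We call these its two *ends*. An end is a *source*, with letter $0$, if it comes in from infinity, and a *sink*, with letter $1$, otherwise. A layer is *regular* if its left end is a source and its right end is a sink.

To *flip* a layer or a stack means to give it a half-turn and reverse all its edges. This turns a layer from $(\alpha,\beta)$ to $(\gamma,\delta)$ into one from $(\delta^*,\gamma^*)$ to $(\beta^*,\alpha^*)$, and it preserves regularity.

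In a given layer, let $p_i=1$ if the edge leaving $w_i$ points to the left, and $p_i=0$ otherwise. Define $q_i$ in the same way for the edge entering $w_i$. The next lemma is the basis of the whole proof.

**Lemma 3.2.** *If the left end of a layer from $(\alpha,\beta)$ to $(\gamma,\delta)$ is a source, then*
$$H_i(\gamma)=H_i(\alpha)-p_i,\qquad H_i(\delta)=H_i(\beta)+q_i\qquad\text{for all } i. \tag{3.1}$$
*A regular layer preserves both centres and satisfies $\lambda(\gamma)\subseteq\lambda(\alpha)$ and $\lambda(\delta)\supseteq\lambda(\beta)$. From any state to itself there is exactly one regular layer, and all its edges point to the right.*

*Proof.* Counting the edges which enter, respectively leave, the pair $\{b_i,t_i\}$ gives
$$\alpha_i+1-\gamma_i=(1-p_i)+p_{i+1},\qquad \beta_i+1-\delta_i=q_i+(1-q_{i+1}).$$
Since $p_i=q_i=0$ for $i\ll0$, summation yields (3.1). In a regular layer we also have $p_i=q_i=0$ for $i\gg0$. So the centres are preserved, and the inclusions follow from (2.1).

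If the two states are equal, then all $p_i$ and $q_i$ vanish. The letter $\alpha_i$ then decides whether $w_i\to b_i$ or $w_i\to t_i$, and the letter $\beta_i$ decides whether $b_i\to w_{i+1}$ or $t_i\to w_{i+1}$. These edges are all distinct, so they form a layer. ∎

## 4. Proof of Theorem 1.1 for large $m$

Call a state $(\alpha,\beta)$ *separated* if $\alpha_i=0$ for all $i<0$ and $\beta_i=1$ for all $i\ge0$. Between such states the two diagrams evolve independently.

**Lemma 4.1.** *Let $(\alpha,\beta)$ and $(\gamma,\delta)$ be separated states with the same pair of centres. There is exactly one regular layer from the first to the second if $\lambda(\alpha)/\lambda(\gamma)$ is a vertical strip and $\lambda(\delta)/\lambda(\beta)$ is a horizontal strip. Otherwise there is none.*

*Proof.* By (3.1), we have $p_i=0$ for $i\le0$ and $q_i=0$ for $i\ge0$. This forces $w_i\to t_i$ for $i<0$ and $b_i\to w_{i+1}$ for $i\ge0$.

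It remains to choose the edges leaving the $w_i$ with $i\ge0$, which lie in the half-plane $x\ge0$, and the edges entering the $w_i$ with $i\le0$, which lie in $x\le0$. These two problems are independent and are exchanged by the flip, so we treat only the first.

If $\alpha_i=1$, then $w_i\to b_i$, because the other edge at $b_i$ is already in use. If $\alpha_i=0$, then $w_i\to t_i$ or $w_i\to t_{i-1}$. The vertices $t_j$ so reached must be those with $\gamma_j=0$, once each. Thus the task is to turn $\alpha$ into $\gamma$ by moving some $0$'s one place to the left. The order of the $0$'s is preserved, so there is at most one way to do this. It can be done precisely when each row of $\lambda(\alpha)$ exceeds the corresponding row of $\lambda(\gamma)$ by $0$ or $1$. ∎

Let $X$ have $d$ arches. An *$X$-stack* is a stack of $2d$ layers starting at $o$, whose left ends are sources and whose right ends spell $v(X)$ from the bottom up. It is an *$X$-core* if paths inside the stack join its right ends according to $X$. Let $a_X(\kappa,\sigma)$ be the number of $X$-cores whose final state has the diagrams $(\kappa,\sigma)$, where the directions of closed loops are ignored.

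**Lemma 4.2.**

1. *The final state $(\alpha,\beta)$ of an $X$-stack has centres $(d,-d)$, and $H_i(\alpha)\le H_i(v(X))$ for all $i$. In particular, $\lambda(\alpha)\subseteq\lambda(X)$ and $H_0(\alpha)=0$.*
2. *Exactly one $X$-stack has final state $(v(X),\varepsilon^{-d})$, and it is an $X$-core. In particular, $a_X(\lambda(X),\emptyset)=1$.*

The proof is given in Section 6.

**Theorem 4.3.** *If $X$ and $Y$ both have $d$ arches and $m\ge2d$, then*
$$A_{X,Y}(m)=\sum_{\substack{\tau'\subseteq\kappa\subseteq\lambda(X)\\ \sigma'\subseteq\nu\subseteq\lambda(Y)}}a_X(\kappa,\sigma)\,a_Y(\nu,\tau)\,E_{\kappa/\tau'}(m-2d)\,E_{\nu/\sigma'}(m-2d). \tag{4.1}$$

*Proof.* By Theorem 2.1 we may place $X$ on the lowest $2d$ right ends of $S_{2d+m}$. Then $Y$ lies on the highest $2d$ left ends. Given a configuration with this matching, direct its open paths so that the ends spell (2.2), and direct its closed loops arbitrarily. From the bottom up, we obtain an $X$-stack, then $m-2d$ regular layers, and then the flip of a $Y$-stack.

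Consider the $m-2d+1$ states at which these pieces meet. By Lemma 4.2(1) and (3.1), their first words satisfy $H_0=0$, that is, they vanish at all negative indices. Flipping the argument shows that their second words equal $1$ at all non-negative indices. So all these states are separated.

A path can pass downwards through $b_i$ only if $\alpha_i=1$ and $\beta_i=0$, which never happens in a separated state. Hence no path returns to a piece that it has left. It follows that the two stacks are cores, and that every closed loop lies within one piece. A closed loop cannot lie in one of the $m-2d$ regular layers, since reversing it would contradict the uniqueness in Lemma 4.1.

Conversely, take an $X$-core and a flipped $Y$-core, and connect them by $m-2d$ regular layers. The resulting matching fits (2.2) and contains $X$ and $Y$. By Lemma 2.2(2), it is $X\cup m\cup Y$.

Finally, suppose that the two cores have final diagrams $(\kappa,\sigma)$ and $(\nu,\tau)$. The regular layers must then lead from the diagrams $(\kappa,\sigma)$ to $(\tau',\nu')$, with centres $(d,-d)$ throughout. By (2.1), every state whose diagrams lie between these is separated. So Lemma 4.1 gives $E_{\kappa/\tau'}(m-2d)\,E_{\nu/\sigma'}(m-2d)$ choices. ∎

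*Proof of Theorem 1.1 for large $m$.* By Theorem 2.1 we may assume that $d\ge e$. Let $Y^+$ be $Y$ surrounded by $d-e$ nested arches. Then $\lambda(Y^+)=\lambda(Y)$ and $A_{X,Y}(m)=A_{X,Y^+}(m-d+e)$. Thus (4.1) expresses $A_{X,Y}(m)$ as a polynomial for $m\ge 3d-e$.

By Section 2.4, the polynomials $|\lambda(X)|!\,E_{\kappa/\tau'}$ and $|\lambda(Y)|!\,E_{\nu/\sigma'}$ have integer coefficients. Hence so does $P_{X,Y}$.

A summand of (4.1) has degree at most $|\kappa|-|\tau|+|\nu|-|\sigma|$. This is less than $|\lambda(X)|+|\lambda(Y)|$ unless $\kappa=\lambda(X)$, $\nu=\lambda(Y)$ and $\sigma=\tau=\emptyset$. By Lemma 4.2(2) and Section 2.4, that one summand has the leading term
$$\frac{\dim\lambda(X)\,\dim\lambda(Y)}{|\lambda(X)|!\,|\lambda(Y)|!}\;m^{|\lambda(X)|+|\lambda(Y)|}.\qquad ∎$$

*Remark.* Formula (4.1) plays the role of the expansions in [5, Theorems 4.2 and 6.7], and it holds in the same range of $m$. As there, the coefficients are non-negative integers and the dominant term is a product of tableau numbers, since $E_{\kappa/\emptyset}(N)$ counts the semistandard tableaux of shape $\kappa'$ with entries at most $N$.

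## 5. Proof of Theorem 1.1 for all $m$

It remains to show that $A_{X,Y}(m)$ agrees with some polynomial for all $m\ge0$, for this must then be the polynomial of Section 4. Let $n=d+m+e$. We now place $X$ on the $2d$ ends of the lowest $d$ layers of $S_n$, so that $Y$ lies on the $2e$ ends of the highest $e$ layers. This is possible for every $m\ge0$. Paths may now cross a cut in both directions, and we use weights to avoid keeping track of their connections.

Let $\omega$ be a primitive sixth root of unity, so that $\omega+\omega^{-1}=1$. The *weight* of a directed configuration is the product of a factor $\omega$ for each turn from north-east to north-west and a factor $\omega^{-1}$ for each turn from north-west to north-east. The horizontal zig-zags have no such turns, so the product is finite. Let $Z_{X,Y}(m)$ be the total weight of the directed configurations whose ends spell (2.2) in the above placement, whatever their matching.

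**Lemma 5.1.** *The function $Z_{X,Y}(m)$ agrees with a polynomial for all $m\ge0$.*

*Proof.* Call a vertex *rising* if it is entered from below and left upwards. The weight can be computed by giving each left-pointing edge a factor $\omega$ if its tail is rising, and a factor $\omega^{-1}$ if its head is rising.

A layer determines which of its vertices are rising: for $b_i$ the condition is $(\alpha_i,\beta_i)=(0,1)$, and for $t_i$ it is $(\gamma_i,\delta_i)=(0,1)$. Hence the weight of a configuration is a product of weights of layers. A layer without left-pointing edges has weight $1$.

Let $T_{s,t}$ be the total weight of the finitely many regular layers from the state $s$ to the state $t$. The $m$ middle layers are regular, so
$$Z_{X,Y}(m)=\sum_{s,t}f(s)\,(T^m)_{s,t}\,g(t).$$
Here $f(s)$ is the total weight of the possible lowest $d$ layers leading from $o$ to $s$, and $g(t)$ is that of the possible highest $e$ layers leading from $t$ to $o$. Neither function depends on $m$. Both have finite support, by the finiteness noted in Section 3 and by flipping.

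Write $(\alpha,\beta)\ge(\gamma,\delta)$ if the centres agree, $\lambda(\gamma)\subseteq\lambda(\alpha)$ and $\lambda(\delta)\supseteq\lambda(\beta)$. This order has finite intervals, and Lemma 3.2 says that $T$ is unitriangular with respect to it. Now apply (2.3). ∎

*End of the proof of Theorem 1.1.* A directed path or loop contributes the factor $\omega^r$, where $r$ is the signed number of times that its direction sweeps past north. For a simple closed polygon, $r=1$ or $r=-1$ according as it runs counterclockwise or clockwise; this is the theorem of turning tangents [8]. The two directions of a closed loop therefore contribute $\omega+\omega^{-1}=1$ together.

For an open path, cut off its ends far away and close it up around the outside. The same theorem then gives $r=1$ if the path runs from a left end to a higher left end, $r=-1$ if it runs from a right end to a higher right end, and $r=0$ in all other cases.

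A configuration can be directed so that its ends spell (2.2) exactly when its matching fits (2.2), and the directions of its open paths are then determined. By Lemma 2.2(2),
$$Z_{X,Y}(m)=\sum_{\substack{U\text{ fits }v(X)\\ W\text{ fits }v(Y)}}\omega^{r(U,W)}\,A_{U,W}(m). \tag{5.1}$$
The exponents $r(U,W)$ depend on $X$ and $Y$ but not on $m$, because the $m$ paths running from left to right have $r=0$.

One term of (5.1) is a non-zero constant times $A_{X,Y}(m)$. By Lemma 2.2(1), all other terms have $|\lambda(U)|+|\lambda(W)|<|\lambda(X)|+|\lambda(Y)|$. Lemma 5.1 and induction on this quantity show that $A_{X,Y}(m)$ agrees with a polynomial for all $m\ge0$. ∎

## 6. An auxiliary result on stacks

We still owe the proof of Lemma 4.2. Write $v=v(X)$, and let $p(i,k)$ and $q(i,k)$ be the numbers $p_i$ and $q_i$ of layer $k$ of an $X$-stack, where $0\le k<2d$. The zig-zag $L_k$ points to the right. The zig-zag $R_k$ points to the right if $v_k=1$ and to the left if $v_k=0$.

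*Proof of Lemma 4.2(1).* Because of $R_k$, we have $p(i,k)=q(i,k)=1-v_k$ for $i>k$. Summing (3.1) over all layers therefore gives
$$H_i(\alpha)=H_i(v)-\sum_{k\ge i}p(i,k). \tag{6.1}$$
For $i\ge2d$ the last sum is empty, and in the same way $H_i(\beta)=i+d$. All the claims follow. ∎

*Proof of Lemma 4.2(2).* We show that the final state $(v,\varepsilon^{-d})$ forces every edge. Call a vertex *free* if it is not an inner vertex of some $R_k$ or $L_k$. The free vertices are the $w(i,k)$ with $k\ge|i|$ and the $b(i,k)$ with $k\ge\max(i+1,-i)$.

*Edges from white to black.* By (6.1), we have $p(i,k)=0$ whenever $k\ge i$. So $w(i,k)$ sends its edge to the right for $k\ge i$, and $b(i,k)$ receives no edge from the right for $k>i$.

For $0\le i<2d$, the direction of $R_i$ forces $w(i,i)\to b(i,i)$ if $v_i=1$, and $w(i,i)\to b(i,i+1)$ if $v_i=0$. For $i<0$ we must have $w(i,0)\to b(i,1)$. Continuing upwards, we find
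$$w(i,k)\to b(i,k+1-v_i)\qquad\text{for }\max(i,0)\le k<2d. \tag{6.2}$$
Consequently, if a free vertex $b(i,k)$ sends its edge to the left, then that edge goes to $w(i,k-v_i)$.

*Edges from black to white.* The condition $\beta=\varepsilon^{-d}$ says that $b(i,2d)$ sends an edge exactly when $i<-d$. Put $h_i=d+H_i(v)$. Then $h_{i+1}=h_i+v_i$, and $|i|\le h_i\le2d$ for $-d\le i\le2d$. We claim that, for $i$ in this range,
$$\text{a free vertex } w(i,k) \text{ receives its edge from the right}\iff k<h_i. \tag{6.3}$$

For $i=2d$ there is no such free vertex. Let $-d\le i<2d$, and assume (6.3) for $i+1$. The vertices $w(i+1,k)$ with $k\ge h_{i+1}$ receive their edges from the left, and $b(i,2d)$ sends none. Going downwards, we find
$$b(i,k)\to w(i+1,k)\qquad\text{for } h_{i+1}\le k<2d. \tag{6.4}$$
All vertices $w(i+1,k)$ now have their incoming edges. The remaining free vertices $b(i,k)$ below the top row must therefore send theirs to the left:
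$$b(i,k)\to w(i,k-v_i)\qquad\text{for }\max(i+1,-i)\le k<h_{i+1}. \tag{6.5}$$
If $i\ge0$ and $v_i=0$, there is also the edge $b(i,i)\to w(i,i)$ of $R_i$. In every case, these left-pointing edges reach exactly those free $w(i,k)$ with $k<h_i$. This proves (6.3).

For $i\le-d$ we have $H_i(\beta)=0$, so all $q(i,k)$ vanish by (3.1). Going upwards, we find
$$b(i,k+1)\to w(i+1,k)\qquad\text{for } i<-d,\ 0\le k<2d. \tag{6.6}$$

Thus there is at most one $X$-stack with final state $(v,\varepsilon^{-d})$. Conversely, the zig-zags together with (6.2) and (6.4)–(6.6) give every vertex its prescribed degrees, and they use no edge in both directions. So there is exactly one.

*This stack is an $X$-core.* Its final state is separated, so no path starts in the top row. Among the ends there are $3d$ sources and $d$ sinks, so $2d$ paths stop in the top row. Read counterclockwise from the lowest right end, the endpoints of the open paths therefore spell $v(X)\,1^{2d}\,0^{2d}$. By Lemma 2.2(2) with $Y=\emptyset$, the right ends are joined among themselves, by a matching $U$ which fits $v(X)$.

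Redirect each of these $d$ paths so that it runs from its lower end to its higher end. This produces a $U$-stack with the same final state. Part (1) gives $\lambda(X)\subseteq\lambda(U)$, and Lemma 2.2(1) then gives $U=X$. ∎
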